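\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\sO{{\mathcal O}}
\newcommand\codim{\mathop{\rm codim}\nolimits}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{\bf The inhomogeneous Lang theorem and \\
the Tsen rank of Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We show that over a complete discretely valued field with
algebraically closed residue field, of any characteristic, polynomials
without constant term of degrees $d_1,\dots,d_r$ in more than
$d_1+\dots+d_r$ variables have a common primitive zero. Thus these
fields, and the maximal unramified extension of ${\mathbb Q}_p$, have
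Tsen rank one. The method is a count of parameters, localized at the
trivial solution. We also determine the Tsen rank of all towers of
function fields and Laurent series fields over an algebraically closed
field.}
\end{quote}

\section{Introduction}

A field $K$ satisfies Tsen's condition $T_i$ [Ts36] if any polynomials
$f_1,\dots,f_r\in K[X_1,\dots,X_n]$ without constant term, of degrees
$d_1,\dots,d_r$, have a common zero in $K^n\setminus\{0\}$ as soon as
$n>d_1^i+\dots+d_r^i$. The least such $i$ is the {\it Tsen rank} of $K$;
see [Lo08, Ch.~27] or [Pf95, Ch.~5]. We answer the following question.

\begin{problem}
Let $K$ be a complete discretely valued field with algebraically closed
residue field. Does $K$ satisfy $T_1$?
\end{problem}

There are three classical families of quasi-algebraically closed fields.
Finite fields [Ch35] and function fields of curves over an algebraically
closed field [Ts36] satisfy $T_1$ by the original proofs. The third
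family consists of the fields of Problem 1.1, and here Lang's theorem
[La52] applies to homogeneous polynomials only. Greenberg's
generalization [Gr66] has the same restriction.

Homogeneity matters in these proofs. An approximate zero of a form can
be divided by a power of the uniformizer until it becomes primitive. For
a general polynomial no such division is possible, and the approximate
zeros produced by counting parameters may tend to the trivial zero or to
infinity. Homogenizing does not help, since the homogenized system has
the trivial zero already.

We settle Problem 1.1 in a stronger form, and then extend the answer to
fields of higher dimension.

\subsection{The inhomogeneous Lang theorem}

Let $\sO$ be a discrete valuation ring with uniformizer $t$, valuation
$v$, fraction field $K$ and residue field $k$. The valuation of a vector
is the least valuation of its coordinates. A vector of valuation $0$ is
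called {\it primitive}. For $f=(f_1,\dots,f_r)$ in $K[X_1,\dots,X_n]$ put
$$
\Sigma(f)=\{P \bmod t \mid P\in\sO^n,\ f_1(P)=\dots=f_r(P)=0\}\subset k^n.
$$
Throughout the paper the $d_j$ are positive integers with
$\deg f_j\leq d_j$.

\begin{theorem}{\bf (the inhomogeneous Lang theorem)}
Suppose that $\sO$ is complete and $k$ is algebraically closed. Then
every irreducible component of the Zariski closure of $\Sigma(f)$ has
dimension at least $n-\sum d_j$. In particular, if the $f_j$ have no
constant term and $n>\sum d_j$, then they have a common primitive zero.
\end{theorem}

Nothing is assumed about the characteristic or about the singularities
of the system. The bound is sharp: the zeros of
$X_1^d+tX_2^d+\dots+t^{d-1}X_d^d$ in $K^n$ form a linear space of
dimension $n-d$.

\begin{corollary}
Suppose that $\sO$ is henselian and excellent, that $k$ is algebraically
closed and that $n>\sum d_j$. If $P\in K^n$ is a common zero of the
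$f_j$, then for every integer $a$ there is a common zero $Q\in K^n$ with
$v(Q-P)=a$. Hence $K$ has Tsen rank one. This holds for $k((t))$, for the
fraction field of the Witt ring $W(k)$, and for the maximal unramified
extension of ${\mathbb Q}_p$.
\end{corollary}

\subsection{Towers of fields}

We define {\it towers} and their dimension inductively. An algebraically
closed field is a tower of dimension $0$. A complete discretely valued
field, of equal or mixed characteristic, is a tower of dimension $i+1$ if
its residue field is finitely generated of transcendence degree $i$ over
an algebraically closed field. If $L$ is a tower of dimension $N$, then
so is every finite extension of $L$, while $L(x)$ and $L((t))$ are towers
of dimension $N+1$.

\begin{theorem}
A tower of dimension $N$ has Tsen rank $N$. In particular, for an
algebraically closed field $k$ of any characteristic, the field
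$$
k(x_1,\dots,x_a)((t_1))\cdots((t_b))
$$
has Tsen rank $a+b$.
\end{theorem}

Let us compare this with what earlier results give for Problem 1.1.
Applying Lang's theorem to all homogeneous parts of the $f_j$ yields a
non-trivial zero when $n>\sum d_j(d_j+1)/2$, so the Tsen rank is at most
two. If $k$ has characteristic zero, the theorem of Ax, Kochen and
Ershov [AK65], [Er65] transfers $T_1$ from the henselization of $k(t)$
to $k((t))$. This argument also proves Theorem 1.4 when all residue
fields involved have characteristic zero. In residue characteristic $p$
it gives a non-trivial zero only for $p$ large in terms of $n$ and the
degrees. We know of no earlier solution of Problem 1.1 for any fixed
residue characteristic $p>0$. The transfer from Tsen's theorem also gives
no control of the valuation of the zero, even in characteristic zero.

Our method needs an algebraically closed field at the bottom of the
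tower. It does not decide whether $T_i$ for an arbitrary field $k$ of
characteristic $p$ implies $T_{i+1}$ for $k((t))$. For instance, we do
not prove $T_2$ for ${\mathbb F}_q((t))$.

\subsection{Outline of the proof of Theorem 1.2}

As in [La52] and [Gr61], congruences modulo powers of $t$ are treated as
algebraic equations over the residue field. Assume that $0$ is an
isolated point of $\Sigma(f)$. We homogenize the system, and consider the
cone $S_m$ of vectors at which the $j$-th form vanishes modulo $t^{d_jm}$
for all $j$. The trivial zero defines a point $e\in S_m$. Let $\gamma(m)$
be the codimension of $S_m$ {\it at the point} $e$. We estimate it in two
ways.

\begin{itemize}
\item
Counting equations gives $\gamma(m)\leq m\sum d_j$.

\item
Every component of $S_{m+1}$ through $e$ also passes through $te$. Near
$te$, a single extra equation forces all $n+1$ coordinates to be
divisible by $t$. Dividing by $t$ we land in $S_m$, and this gives
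$\gamma(m+1)\geq\gamma(m)+n$ for large $m$.
\end{itemize}

Together the two estimates give $n\leq\sum d_j$. A global recursion of
this kind was used by Ein and Musta\c{t}\u{a} [EM01] for the jet schemes
of a cone over a field. Here the count has to be local, because the zeros
at infinity may contribute much larger components to $S_m$.

Section 2 sets up the local codimension and Section 3 carries out the
count. Theorem 1.4 is proved in Section 4 by induction on the tower. The
induction works with the primitive zeros given by Section 3.

\section{Construction of the parameter spaces}

In this section $\sO_0$ is a complete discrete valuation ring with
uniformizer $t$ and algebraically closed residue field $k_0$.

\subsection{Digits}

Let $[\,\cdot\,]\colon k_0\to\sO_0$ be the inclusion of a coefficient
field in equal characteristic, and the Teichm\"uller map in mixed
characteristic. Every $a\in\sO_0$ has a unique expansion
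$$
a=\sum_{l\geq 0}[a_l]\,t^l,\qquad a_l\in k_0 .
$$
We call $a_l$ the $l$-th {\it digit} of $a$. The first $L$ digits
identify the set $\sO_0/t^L$ with $k_0^L$, and multiplication by $t$
shifts the digits by one place.

A function on $k_0^L$ will be called {\it regular} if it is a
polynomial or, when $k_0$ has characteristic $p>0$, if its $p^s$-th power
is a polynomial for some $s$. The zero set of a regular function is the
zero set of a single polynomial. Maps with regular components are closed
under composition, and they are continuous for the Zariski topology. The
next lemma is standard.

\begin{lemma}
The $l$-th digits of $a+b$ and of $ab$ are regular functions of
$a_0,\dots,a_l,b_0,\dots,b_l$.
\end{lemma}

\proof In equal characteristic $\sO_0=k_0[[t]]$ and the claim is clear.
In mixed characteristic let $R$ be the perfection of the polynomial ring
$k_0[A_0,\dots,A_l,B_0,\dots,B_l]$. The ring
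$W(R)\otimes_{W(k_0)}\sO_0$ is $t$-adically complete and $t$-torsion
free, and its quotient by $t$ is $R$. So its elements have unique
expansions $\sum[r_j]t^j$ with $r_j\in R$. Expand the sum and the product
of $\sum[A_j]t^j$ and $\sum[B_j]t^j$, and specialize by
$k_0$-homomorphisms $R\to k_0$. \qed

It follows that the digits of any polynomial expression with
coefficients in $\sO_0$ are regular functions of the digits of its
arguments.

\subsection{Local codimension}

Let $E$ be a free $\sO_0$-module of rank $\rho$ with a chosen basis. The
digits of the coordinates identify $E/t^LE$ with $k_0^{\rho L}$. A {\it
closed cylinder} $S\subset E$ is the preimage of a Zariski closed set
$S_L\subset k_0^{\rho L}$ for some $L$. Open cylinders are defined in the
same way. For $w\in S$ let
$$
\codim_w S
$$
be the least codimension of an irreducible component of $S_L$ passing
through the image of $w$. Increasing $L$ replaces $S_L$ by its product
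with an affine space, so this number does not depend on $L$.

\begin{lemma}
Let $S\subset E$ be a closed cylinder and $w\in S$.
\begin{enumerate}
\item[\rm (i)] If $\varphi_1,\dots,\varphi_s$ are regular functions of
finitely many digits, all vanishing at $w$, then
$$
\codim_w\bigl(S\cap\{\varphi_1=\dots=\varphi_s=0\}\bigr)\leq\codim_wS+s.
$$
\item[\rm (ii)] If $S'\ni w$ is a closed cylinder and $S'\cap\Omega\subset
S$ for some open cylinder $\Omega\ni w$, then $\codim_wS'\geq\codim_wS$.
\item[\rm (iii)] The set $tS$ is a closed cylinder, and
$\codim_{tw}(tS)=\codim_wS+\rho$.
\item[\rm (iv)] If $S$ is stable under multiplication by $\sO_0$, then
$\codim_{tw}S\leq\codim_wS$.
\end{enumerate}
\end{lemma}

\proof Part (i) is Krull's principal ideal theorem, and (ii) follows from
the definition. For (iii), note that $tS$ is the preimage of
$\{0\}\times S_L\subset k_0^{\rho}\times k_0^{\rho L}$.

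For (iv), let $T$ be an irreducible component of $S_L$ through the image
of $w$. By Lemma 2.1, multiplication is a continuous map from the
irreducible variety $(\sO_0/t^L)\times T$ to $S_L$. Its image is
irreducible and contains $T$, so it equals $T$. Therefore $T$ passes
through the image of $tw$. \qed

\section{Existence of primitive zeros}

In view of Theorem 1.4 we allow some auxiliary variables in the residue
field. Keep $\sO_0$, $t$, $k_0$ as in Section 2, and let
$x=(x_1,\dots,x_i)$ with $i\geq 0$. Let $\sO$ be the completion of the
discrete valuation ring $\sO_0[x]_{(t)}$, and $K$ its fraction field. The
residue field of $\sO$ is $k=k_0(x)$. For Theorem 1.2 only the case
$i=0$, $\sO=\sO_0$ is needed.

\begin{proposition}
Let $f_1,\dots,f_r\in K[X_1,\dots,X_n]$ have no constant term, and
suppose that $n>\sum d_j^{\,i+1}$. Then $0$ is not an isolated point of
$\Sigma(f)$ for the Zariski topology of $k^n$. In particular the $f_j$
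have a common primitive zero.
\end{proposition}

The proof takes up Sections 3.1--3.4. Assume that $0$ is isolated. Then
there is a polynomial $g\in k_0[x][X_1,\dots,X_n]$ such that
\begin{equation}
\label{g}
g(0)\neq 0,\qquad g=0\ \mbox{ on }\ \Sigma(f)\setminus\{0\}.
\end{equation}

\subsection{Truncation of the coefficients}

We use the following case of Greenberg's approximation theorem [Gr66].

\begin{theorem}{\bf (Greenberg)}
Let $A$ be an excellent henselian discrete valuation ring, for example a
complete one, with uniformizer $\pi$. For every finite system of
polynomial equations over $A$ there is an integer $\mu\geq 1$ such that
every solution modulo $\pi^{\mu}$ is congruent modulo $\pi$ to an exact
solution in $A$.
\end{theorem}

After multiplying by a power of $t$ we may assume that the $f_j$ have
coefficients in $\sO$. Let $\mu$ be given by Theorem 3.2. Denote by
$V_M\subset\sO_0[x]$ the module of polynomials of total degree at most
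$M$. It is free over $\sO_0$, with the monomials as a basis, of rank
$$
h(M)={M+i\choose i}.
$$
The ring $\sO/t^{\mu}$ is a localization of $(\sO_0/t^{\mu})[x]$. Multiply
each $f_j$ by a unit of $\sO$ to clear denominators. We then find an
integer $c$ and polynomials $f'_j$ with coefficients in $V_c$, of degree
at most $d_j$ and without constant term, such that
$f'_j\equiv f_j \bmod t^{\mu}$. By the choice of $\mu$, for $Y\in\sO^n$ we
have
\begin{equation}
\label{lift}
f'_j(Y)\equiv 0 \bmod t^{\mu}\ \mbox{ for all } j
\quad\Longrightarrow\quad (Y \bmod t)\in\Sigma(f).
\end{equation}
The ratio $h(d_jM+c)/h(M)$ tends to $d_j^{\,i}$ as $M\to\infty$. So we can
fix $M$ with
\begin{equation}
\label{M}
n\,h(M)>\sum_{j=1}^r d_j\,h(d_jM+c).
\end{equation}

\subsection{The cones $S_m$}

Introduce one more variable $Z$ and put
$$
F_j(X,Z)=Z^{d_j}f'_j(tX/Z).
$$
This is a form of degree $d_j$ in $X_1,\dots,X_n,Z$ with coefficients in
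$V_c$. The factor $t$ is inserted so that
\begin{equation}
\label{F}
F_j(X,tU)=t^{d_j}U^{d_j}f'_j(X/U).
\end{equation}
Let $E=V_M^{\,n+1}$, a free $\sO_0$-module of rank $(n+1)h(M)$. For
$m\geq 1$ define
$$
S_m=\{(X,Z)\in E\mid F_j(X,Z)\equiv 0 \bmod t^{d_jm}
\ \mbox{ for } j=1,\dots,r\}.
$$
The congruences may be read in $\sO_0[x]$ or in $\sO$, with the same
meaning. The set $S_m$ is stable under multiplication by $\sO_0$. Since
$f'_j(0)=0$, it contains the point
$$
e=(0,\dots,0,1).
$$

For $(X,Z)\in E$ the value $F_j(X,Z)$ lies in $V_{d_jM+c}$. The $j$-th
congruence says that the first $d_jm$ digits of each of its $h(d_jM+c)$
coefficients vanish. By Lemma 2.1, $S_m$ is a closed cylinder. Put
$\gamma(m)=\codim_eS_m$. Lemma 2.2 (i) gives
\begin{equation}
\label{upper}
\gamma(m)\leq m\sum_{j=1}^r d_j\,h(d_jM+c).
\end{equation}

\subsection{The key inequality}

\begin{proposition}
For every $m\geq\mu$ we have
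$$
\gamma(m+1)\geq\gamma(m)+n\,h(M).
$$
\end{proposition}

\proof For $(X,Z)\in E$ write $X_{(l)}\in k_0[x]^n$ and
$Z_{(l)}\in k_0[x]$ for the $l$-th digits, taken coefficient by
coefficient. Consider the closed cylinder
$$
T=S_{m+1}\cap\{Z_{(0)}=0\}.
$$
It contains $te$. The condition $Z_{(0)}=0$ consists of $h(M)$ equations,
so parts (i) and (iv) of Lemma 2.2 give
\begin{equation}
\label{T1}
\codim_{te}T\leq\codim_{te}S_{m+1}+h(M)\leq\gamma(m+1)+h(M).
\end{equation}

Let $\Omega\subset E$ be defined by
$$
Z_{(1)}\neq 0,\qquad g\bigl(X_{(0)}/Z_{(1)}\bigr)\neq 0 .
$$
These two conditions say that
$Z_{(1)}^{\,1+\deg g}\,g(X_{(0)}/Z_{(1)})$ is a non-zero element of
$k_0[x]$. The coefficients of this element are polynomials in the digits,
so $\Omega$ is an open cylinder. It contains $te$, where $X_{(0)}=0$ and
$Z_{(1)}=1$. We claim that
\begin{equation}
\label{incl}
T\cap\Omega\subset tS_m .
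\end{equation}

Take $(X,Z)\in T\cap\Omega$. Then $Z=tU$, where $U\in V_M$ has residue
$Z_{(1)}\neq 0$ and is therefore a unit of $\sO$. From (\ref{F}) and the
definition of $S_{m+1}$ we get
$$
f'_j(X/U)\equiv 0 \bmod t^{d_jm}\qquad(j=1,\dots,r).
$$
As $d_jm\geq\mu$, the implication (\ref{lift}) shows that
$X_{(0)}/Z_{(1)}\in\Sigma(f)$. The polynomial $g$ does not vanish at this
point, so $X_{(0)}=0$ by (\ref{g}). Hence $(X,Z)=tw$ for some $w\in E$.
Since $F_j(X,Z)=t^{d_j}F_j(w)$, we have $w\in S_m$. This proves
(\ref{incl}).

Parts (ii) and (iii) of Lemma 2.2 now give
$$
\codim_{te}T\geq\codim_{te}(tS_m)=\gamma(m)+(n+1)h(M).
$$
Comparing this with (\ref{T1}) we obtain the proposition. \qed

\subsection{Conclusion of the proofs}

{\noindent\bf Proof of Proposition 3.1.\ } For $m\geq\mu$, Proposition
3.3 and (\ref{upper}) give
$$
(m-\mu)\,n\,h(M)\leq\gamma(m)\leq m\sum_{j=1}^r d_j\,h(d_jM+c).
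$$
For large $m$ this contradicts (\ref{M}). \qed

{\noindent\bf Proof of Theorem 1.2.\ } Suppose that the closure of
$\Sigma(f)$ has an irreducible component $W$ of dimension
$\sigma<n-\sum d_j$. Choose a point of $\Sigma(f)$ which lies on $W$ and
on no other component, and lift it to a common zero $P\in\sO^n$.
Translation by $P$ preserves the degrees, so we may assume that $P=0$.

There is a linear subspace $\overline H\subset k^n$ of codimension
$\sigma$ such that $0$ is isolated in $W\cap\overline H$. Lift it to a
direct summand $H\cong\sO^{\,n-\sigma}$ of $\sO^n$. The restricted system
$f|_H$ has no constant terms and has $n-\sigma>\sum d_j$ variables. But
$\Sigma(f|_H)\subset\Sigma(f)\cap\overline H$, so $0$ is isolated in
$\Sigma(f|_H)$. This contradicts Proposition 3.1 with $i=0$. The last
assertion of the theorem is contained in the same proposition. \qed

{\noindent\bf Proof of Corollary 1.3.\ } The polynomials $f_j(P+t^aX)$
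have no constant term. By Theorem 1.2 they have a primitive zero over the
completion of $\sO$. By Theorem 3.2 they then have a primitive zero
$X\in\sO^n$. Put $Q=P+t^aX$. In particular $K$ satisfies $T_1$. It does
not satisfy $T_0$, because $X_1^2+tX_2^2$ has only the trivial zero.
Finally, a discrete valuation ring with fraction field of characteristic
zero is excellent, so the result applies to the maximal unramified
extension of ${\mathbb Q}_p$. \qed

\section{Towers of Laurent series fields}

Say that a complete discretely valued field has the property $P_i$ if any
polynomials over it without constant term, of degrees at most
$d_1,\dots,d_r$, in more than $\sum d_j^i$ variables have a common {\it
primitive} zero. Clearly $P_i$ implies $T_i$. The field $K$ of Section 3
has the property $P_{i+1}$.

The advantage of $P_i$ over $T_i$ is stability. By Theorem 3.2, a system
with integral coefficients and no primitive zero has no primitive
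solution modulo some power of the uniformizer. So the absence of
primitive zeros survives any small enough change of the coefficients. We
use this twice in the next proof, for two different valuations.

\begin{proposition}
Let $L$ be a complete discretely valued field with the property $P_i$,
and let $a\geq 0$. Then $L(x_1,\dots,x_a)((t))$, with the $t$-adic
valuation, has the property $P_{i+a+1}$.
\end{proposition}

\proof Put $\sO=L(x)[[t]]$. Suppose that $f_1,\dots,f_r\in
\sO[X_1,\dots,X_n]$ have no constant term and no common primitive zero,
although $n>\sum d_j^{\,i+a+1}$. By stability we may truncate the
coefficients in $t$. After clearing denominators in $x$, we may thus
assume that the coefficients lie in $L[x,t]$ and have total degree at
most $c$. As before put
$$
F_j(X,Z)=Z^{d_j}f_j(tX/Z),\qquad h(M)={M+a\choose a}.
$$
The assumption on $n$ allows us to fix $M$ so large that
\begin{equation}
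\label{M2}
n\,M\,h(M)>\sum_{j=1}^r (d_jM+c+1)\,h(d_jM+c)\,d_j^{\,i}.
\end{equation}

Let $R_m\subset L[x,t]$ be the space of polynomials of degree at most $M$
in $x$ and of degree less than $m$ in $t$. Call an element of $R_m^{\,n}$
{\it $L$-primitive} if the vector of all its coefficients is primitive
for the valuation of $L$. For a monic polynomial $Z\in L[t]$ of degree
$m$ set
$$
A(Z)=\{X\in R_m^{\,n}\mid F_j(X,Z)=0\ \mbox{ for } j=1,\dots,r\}.
$$

\noindent{\bf Claim.} {\it For every $m\geq 0$ there is a monic
$Z\in L[t]$ of degree $m$, with $Z(0)\neq 0$, such that $A(Z)$ contains
no $L$-primitive element.}
\medskip

Let us first derive a contradiction from the claim. Take $m=M$. For
$X\in R_M^{\,n}$ the polynomial $F_j(X,Z)$ has degree at most $d_jM+c$ in
$x$ and at most $d_jM+c$ in $t$. Its vanishing therefore amounts to at
most $(d_jM+c+1)h(d_jM+c)$ equations in the $nMh(M)$ coefficients of $X$.
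These equations have degree at most $d_j$, and they have no constant term
because $F_j(0,Z)=0$. By (\ref{M2}) and the property $P_i$, the set $A(Z)$
contains an $L$-primitive element. This contradicts the claim.

We prove the claim by induction on $m$. For $m=0$ take $Z=1$; here
$R_0=0$. Assume that $Z$ has been found in degree $m$, and let
$X\in A(tZ)$. Then
$$
0=F_j(X,tZ)=t^{d_j}Z^{d_j}f_j(X/Z).
$$
Since $Z$ is a unit of $\sO$, the vector $X/Z$ is a common zero of the
$f_j$ in $\sO^n$. It is not primitive, so $X=tX'$ with $X'\in R_m^{\,n}$.
By homogeneity $X'\in A(Z)$, and $X$ has the same non-zero coefficients
as $X'$. Thus $A(tZ)$ contains no $L$-primitive element.

It remains to move the new root away from $0$. The set $A((t-b)Z)\subset
R_{m+1}^{\,n}$ is defined by finitely many equations whose coefficients
depend polynomially on $b\in L$. For $b=0$ they have no $L$-primitive
solution. By stability over $L$, the same holds for all $b$ close enough
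to $0$. For such a $b\neq 0$, the polynomial $(t-b)Z$ satisfies the claim
in degree $m+1$. \qed

{\noindent\bf Proof of Theorem 1.4.\ } We show by induction that a tower
$K$ of dimension $N$ is a finite extension of a field
$L(x_1,\dots,x_a)$, where either $L$ is algebraically closed and $a=N$,
or $L$ is a complete discretely valued field with the property $P_{N-a}$.

This is clear if $K$ is algebraically closed. Next let $K$ be complete,
with valuation ring $\sO_K$ and with residue field finite over
$k_0(x_1,\dots,x_i)$, where $k_0$ is algebraically closed. By the
structure theory of complete local rings there is an injective local
homomorphism $\sO_0\to\sO_K$ lifting the inclusion of $k_0$, where
$\sO_0=k_0[[t]]$ in equal characteristic, and $\sO_0=W(k_0)$, $t=p$ in
mixed characteristic. Choosing lifts of the $x_j$, we extend it to an
injective local homomorphism $\sO\to\sO_K$, with $\sO$ as in Section 3.
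The ring $\sO_K/t\sO_K$ has finite dimension over $k_0(x)$, so by
completeness $\sO_K$ is finite over $\sO$. By Proposition 3.1 we can take
for $L$ the fraction field of $\sO$, with $a=0$.

The assertion is obviously preserved by finite extensions and by passing
from $K$ to $K(x)$. Finally, if $K$ is finite over $L(x_1,\dots,x_a)$,
then $K((t))$ is finite over $L(x_1,\dots,x_a)((t))$. The latter field has
the property $P_{N+1}$, by Proposition 3.1 if $L$ is algebraically closed
and by Proposition 4.1 otherwise. This completes the induction.

By Tsen's theorems ([Ts36], [Lo08, Ch.~27]), an algebraically closed
field satisfies $T_0$; and if $L$ satisfies $T_j$, then every algebraic
extension of $L$ satisfies $T_j$ and $L(x)$ satisfies $T_{j+1}$. Hence $K$
satisfies $T_N$.

For the lower bound, note that $K$ has a valuation whose value group
$\Gamma$ is isomorphic to ${\mathbb Z}^N$. Indeed, each variable and each
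discrete valuation in the tower contributes one factor ${\mathbb Z}$ by
composition of valuations, and a finite extension enlarges the value
group by a finite index. Choose $c_1,\dots,c_{2^N}\in K$ whose values
represent $\Gamma/2\Gamma$. The non-zero terms of $\sum c_lX_l^2$ always
have distinct values, so this form in $2^N$ variables has only the
trivial zero. Therefore $K$ does not satisfy $T_j$ for any $j<N$. \qed

\begin{thebibliography}{999999}

\bibitem[AK65]{AK65} Ax, J.; Kochen, S.: Diophantine problems over local
fields I. Amer. J. Math. 87, 605--630 (1965)

\bibitem[Ch35]{Ch35} Chevalley, C.: D\'emonstration d'une hypoth\`ese de
M. Artin. Abh. Math. Sem. Univ. Hamburg 11, 73--75 (1935)

\bibitem[EM01]{EM01} Ein, L.; Musta\c{t}\u{a}, M.: The log canonical
threshold of homogeneous affine hypersurfaces. Preprint, 2001

\bibitem[Er65]{Er65} Ershov, Yu.: On the elementary theory of maximal
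normed fields. Dokl. Akad. Nauk SSSR 165, 21--23 (1965)

\bibitem[Gr61]{Gr61} Greenberg, M.J.: Schemata over local rings. Ann. of
Math. 73, 624--648 (1961)

\bibitem[Gr66]{Gr66} Greenberg, M.J.: Rational points in henselian
discrete valuation rings. Publ. Math. IHES 31, 59--64 (1966)

\bibitem[La52]{La52} Lang, S.: On quasi algebraic closure. Ann. of Math.
55, 373--390 (1952)

\bibitem[Lo08]{Lo08} Lorenz, F.: Algebra. Volume II: Fields with
structure, algebras and advanced topics. Springer 2008

\bibitem[Pf95]{Pf95} Pfister, A.: Quadratic forms with applications to
algebraic geometry and topology. London Math. Soc. Lecture Note Series
217. Cambridge University Press 1995

\bibitem[Ts36]{Ts36} Tsen, C.: Zur Stufentheorie der
quasi-algebraisch-Abgeschlossenheit kommutativer K\"orper. J. Chinese
Math. Soc. 1, 81--92 (1936)

\end{thebibliography}
\end{document}
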